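\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\LP}{\mathrm{LP}}
\newcommand{\Words}{\mathsf{W}}
\newcommand{\BF}{\mathscr{F}}
\newcommand{\vev}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\title[Benoit \& Saint-Aubin PDEs and vertical lines]{Solutions of the Benoit \& Saint-Aubin PDEs with prescribed asymptotics, from integrals over vertical lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

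\begin{document}

\begin{abstract}
We give a short proof of Peltola's theorem that the Benoit \& Saint-Aubin equations have a family of solutions, indexed by planar link patterns, whose asymptotics are given by removing links. For $\kappa<8$, Coulomb gas integrals over vertical lines converge absolutely, and the solutions are obtained from them by inverting an explicit triangular matrix. The proof uses neither quantum group representations nor the spin chain--Coulomb gas correspondence, and the only result it quotes is Selberg's integral. It also gives linear independence of the solutions, and it extends to rational $\kappa\in(0,8)$.
\end{abstract}

\maketitle

\section{Introduction}

A correlation function in conformal field theory satisfies a linear partial differential equation (PDE) for each degenerate field that it contains~\cite{BPZ84}. For fields in the first row of the Kac table, these equations were found by Benoit and Saint-Aubin~\cite{BSA88}. In applications, notably to Schramm--Loewner evolutions, the relevant solution is selected by its behavior when two neighboring points collide. E.~Peltola~\cite[Theorem~5.3]{Pel20} constructed, for irrational $\kappa\in(0,8)$, one solution for each planar link pattern, in such a way that a collision erases the links between the colliding points.

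That proof has three layers. The spin chain--Coulomb gas correspondence~\cite{KP20} turns highest weight vectors of $\mathcal U_q(\mathfrak{sl}_2)$ into solutions. The vectors for second order equations come from~\cite{KP16}. The general vectors are projections of these, and their properties rest on a series of $q$-binomial computations. The algebraic layers are related by duality to the link pattern bases of~\cite{FKh97,FP20}, but an argument along those lines still needs~\cite{KP20} to produce functions.

Other methods cover parts of the statement. Second order equations are treated by contour integrals in~\cite{Dub06,FKl15}, and for all $\kappa\in(0,8)$ in~\cite{FLPW24,CHW26}. Dub\'edat~\cite{Dub15} derives the higher order equations by fusion, using Virasoro representations. For $\kappa=4$ and $\kappa=2$, there are explicit solutions of the higher order equations~\cite{LPR24,KLPR24}.

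In this article, we integrate the usual Coulomb gas integrand~\cite{DF84} over \emph{vertical lines}. The hypothesis $\kappa<8$ makes these integrals converge absolutely. There are then no boundary terms, so every arrangement of lines gives a solution. All powers are principal branches, and the asymptotics follow from dominated convergence. This makes all three layers unnecessary.

Several ingredients are borrowed, although we prove what we use. For valence one and no defects, the weights~\eqref{eq:weight} and their triangularity were found by Di~Francesco and Zinn-Justin for the quantum Knizhnik--Zamolodchikov equation~\cite{DZ07a,DZ07b}. Serre relations for screening integrals, and their proof by comparing phases, go back to Bouwknegt, McCarthy, and Pilch~\cite{BMP90}. Lemma~\ref{lem:pde} uses the recursive form of the Benoit \& Saint-Aubin operator and its interpretation by fusion, from~\cite{BDIZ91}. The total derivative in Lemma~\ref{lem:cov} is that of~\cite{KP20}. The device of opening a point into several points of valence one is taken from~\cite{Pel20}.

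\subsection{Description of the main results}

The following is an informal version of Peltola's theorem. We prove the precise version with the constants and the normalization of~\cite{Pel20}.

\begin{thm*}[Theorem~\ref{thm:main}]
Let $\kappa\in(0,8)\setminus\bQ$. The Benoit \& Saint-Aubin PDEs have translation invariant, homogeneous solutions $\BF_\omega$, indexed by link patterns and M\"obius covariant when $\omega$ has no defects, such that
\[
\BF_\omega(x_1,\dots,x_p)\sim \mathrm{const}\cdot(x_{j+1}-x_j)^{\Delta}\,\BF_{\hat\omega}(x_1,\dots,x_{j-1},\xi,x_{j+2},\dots,x_p)
\qquad\text{as } x_j,x_{j+1}\to\xi .
\]
Here $\hat\omega$ is obtained by erasing the links between $j$ and $j+1$ and merging these points. The exponent and the non-zero constant are explicit.
\end{thm*}

We record an arrangement of points and lines as a word $W$, and write $\vev W$ for its integral. The proof rests on the expansion
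\[
\vev W=\sum_\omega\Phi_\omega(W)\,Z_\omega
\]
of Proposition~\ref{prop:expansion}, in which $Z_\omega$ is a multiple of $\BF_\omega$ and $\Phi_\omega(W)$ is a product of $q$-integers, one for each link.

Two further statements follow quickly. The solutions are linearly independent (Corollary~\ref{cor:indep}), which in~\cite{Pel20} is proved for second order equations and announced in general. The functions $Z_\omega$ also exist for rational $\kappa\in(0,8)$ (Proposition~\ref{prop:rational}), as was expected in~\cite{Pel20}.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:basis} is combinatorial and Section~\ref{sec:integrals} is analytic, and neither depends on the other. They are combined in Section~\ref{sec:solutions}.

\section{Preliminaries: Link patterns and words}\label{sec:prelim}

We use the parameter $t=4/\kappa$, and allow it to be any complex number with $t':=\re t>1/2$. Put
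\[
q=e^{\ii\pi t},\qquad [m]=\frac{q^m-q^{-m}}{q-q^{-1}}\in\bZ[q,q^{-1}],\qquad [m]!=[1][2]\cdots[m].
\]
Then $[m-1]-[2][m]+[m+1]=0$ for all $m\in\bZ$. We call $t$ \emph{generic} if $t\notin\bQ$, in which case $[m]\ne0$ for $m\neq0$. The Kac weights $h_{1,a+1}$ are the values of $h(a)=ta(a+2)/4-a/2$, and we have
\begin{equation}\label{eq:h}
h(a+b)-h(a)-h(b)=\tfrac t2\,ab,\qquad h(-2)=1,\qquad h(a+2)-h(a)=t(a+2)-1 .
\end{equation}

\subsection{Planar link patterns}\label{subsec:lp}

Let $\varsigma=(s_1,\dots,s_p)\in\bZ_{\ge0}^p$ be a list of \emph{valences}, and let $n=\sum_i s_i=2\ell+s$ with $\ell,s\in\bZ_{\ge0}$. Divide a row of $n$ \emph{nodes} into consecutive \emph{blocks} of sizes $s_1,\dots,s_p$. A \emph{link pattern} consists of $\ell$ disjoint pairs of nodes, called \emph{links} and drawn as arcs above the row. The other $s$ nodes are \emph{defects}. We require that links do not cross, that no defect lies under a link, and that no link has both ends in one block. The set of link patterns is $\LP_\varsigma^{(s)}$. Shrinking each block to a point gives the link patterns of~\cite{Pel20}.

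Let $o_i=o_i(\omega)$ be the number of left ends of links in block $i$. They are the last $o_i$ nodes of the block, since a left end cannot be directly followed in its block by a right end or a defect. The numbers $o_i$ determine $\omega$: going from right to left, each left end is joined to the nearest free node on its right.

Let $m=\ell_{j,j+1}(\omega)$ be the number of links between blocks $j$ and $j+1$. These links are nested, and they occupy the last $m$ nodes of block $j$ and the first $m$ nodes of block $j+1$. Deleting them with their nodes, and merging what is left of the two blocks, gives a link pattern $\hat\omega$ whose $j$-th valence is $s_j+s_{j+1}-2m$. For fixed $\varsigma$, $j$, and $m$, the map $\omega\mapsto\hat\omega$ is injective.

\subsection{Words}

We use a letter $Q$ of \emph{charge} $-2$ and letters $V_a$ of charge $a\in\bZ_{\geq 0}$, and we write $V=V_1$. The charge $c(W)$ of a word is the sum of the charges of its letters. Let $\Words_\varsigma^{(s)}$ be the complex vector space with basis
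\begin{equation}\label{eq:word}
W=Q^{k_0}V_{s_1}Q^{k_1}V_{s_2}\cdots V_{s_p}Q^{k_p},\qquad k_0+\dots+k_p=\ell .
\end{equation}
These words have charge $s\geq0$. The \emph{opening} $\widetilde W$ of $W$ is obtained by replacing each $V_a$ by $V^a$. We identify the $n$ letters $V$ of $\widetilde W$ with the nodes.

An element of $\Words^{(s)}_{(1,\dots,1)}$ is \emph{null} if it is a linear combination of elements of the forms
\begin{equation}\label{eq:null}
QX,\qquad XQ,\qquad X\,(Q^2V-[2]\,QVQ+VQ^2)\,Y ,
\end{equation}
where $X$ and $Y$ are words.

Valence zero is allowed only to avoid case distinctions. Deleting an empty block, together with its letter $V_0$ and its variable, changes none of the weights and functions defined below.

\section{Basis vectors in the space of words}\label{sec:basis}

In this section, $t$ is generic. Let $\omega\in\LP_\varsigma^{(s)}$ and let $W$ be a word~\eqref{eq:word}. For a link $e$ of $\omega$, let $K_e$ be the number of letters $Q$ of $\widetilde W$ under $e$, and let $N_e$ be the number of links under $e$, including $e$ itself. Define the \emph{weight}
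\begin{equation}\label{eq:weight}
\Phi_\omega(W)=\prod_{e}\,[K_e-N_e+1],
\end{equation}
and extend $\Phi_\omega$ linearly to $\Words_\varsigma^{(s)}$.

\begin{lem}\label{lem:support}
If $\Phi_\omega(W)\neq0$, then $K_e\ge N_e$ for every link $e$. Moreover, every $Q$ then lies under a link, and $k_j+\dots+k_p\ge o_j(\omega)+\dots+o_p(\omega)$ for $1\le j\le p$.
\end{lem}
\begin{proof}
Suppose that $e$ is an innermost link with $K_e<N_e$. Summing over the links directly under $e$ gives $K_e\ge N_e-1$, so $e$ contributes the factor $[0]=0$. This proves the first claim. Now sum $K_e\ge N_e$ over the outermost of the links that start in blocks $j,\dots,p$. This gives the last claim, and for $j=1$ it shows that all $\ell$ letters $Q$ lie under links.
\end{proof}

\subsection{Construction}

The \emph{standard word} of $\omega$ is $W_\omega=V_{s_1}Q^{o_1}V_{s_2}Q^{o_2}\cdots V_{s_p}Q^{o_p}$.

\begin{prop}\label{prop:triangular}
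The matrix $\big(\Phi_\omega(W_\tau)\big)$, indexed by $\omega,\tau\in\LP_\varsigma^{(s)}$, is triangular with diagonal entries $\prod_i[o_i(\omega)]!$. Hence there are unique linear combinations $P_\omega$ of standard words such that
\[
\Phi_\tau(P_\omega)=\delta_{\tau,\omega}\qquad\text{for all }\tau,\omega\in\LP_\varsigma^{(s)} .
\]
\end{prop}
\begin{proof}
By Lemma~\ref{lem:support}, the matrix is triangular for the lexicographic order on $(o_p,\dots,o_1)$. Now take $W=W_\omega$, and let $e$ start at the $u$-th left end of block $i$ and end in block $k$. Then $K_e=o_i+\dots+o_{k-1}$, and counting links by their left ends gives $N_e=K_e-(u-1)$. So $e$ contributes $[u]$.
\end{proof}

For example, the pattern $\omega=\{\{1,2\},\{3,6\},\{4,5\}\}$ with all valences equal to one has
\[
P_\omega=VQVVQVQVV-VQVQVQVVV .
\]

\subsection{Removing links}

\begin{lem}\label{lem:remove}
Let $W=XV_aQ^mV_bY$, where the displayed letters $V_a,V_b$ correspond to blocks $j,j+1$ and $m\le\min(a,b)$. Put $\hat W=XV_{a+b-2m}Y$. Then
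\[
\Phi_\omega(W)=\begin{cases}0&\text{if }\ell_{j,j+1}(\omega)>m,\\
[m]!\,\Phi_{\hat\omega}(\hat W)&\text{if }\ell_{j,j+1}(\omega)=m .\end{cases}
\]
\end{lem}
\begin{proof}
From the inside out, the links between the two blocks contribute $[m],[m-1],\dots$. If there are more than $m$ of them, a factor $[0]$ occurs. If there are exactly $m$, delete them together with the $m$ letters $Q$ under them. This leaves $K_e-N_e$ unchanged for every other link $e$.
\end{proof}

\subsection{Uniqueness}

\begin{prop}\label{prop:unique}
Let $\varsigma=(1,\dots,1)$. If $P\in\Words_\varsigma^{(s)}$ satisfies $\Phi_\omega(P)=0$ for all $\omega\in\LP_\varsigma^{(s)}$, then $P$ is null.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:triangular}, it suffices to prove the following two claims.

\emph{The weights vanish on null elements.} For $QX$ and $XQ$, this is Lemma~\ref{lem:support}. Consider the three words in the last element of~\eqref{eq:null}. If the displayed $V$ is a defect, each of them has a $Q$ under no link, and so has weight zero. If it is an end of a link $e$, then $K_e$ takes three consecutive values, while the other links contribute the same factor to all three words. The claim follows from $[m-1]-[2][m]+[m+1]=0$.

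\emph{The standard words span modulo null elements.} The relation $Q^2V-[2]QVQ+VQ^2=0$ gives, by induction on $k\geq1$,
\begin{equation}\label{eq:commute}
VQ^k=[k]\,Q^{k-1}VQ-[k-1]\,Q^kV,\qquad Q^kV=[k]\,QVQ^{k-1}-[k-1]\,VQ^k .
\end{equation}
We work modulo the last two types of elements in~\eqref{eq:null}, with words of any charge. These relations preserve the number of letters of each kind, and they are stable under multiplication from the left. We show that the standard words with $n$ nodes, for all $s$ together, can be listed as $U_1,U_2,\dots$ so that the spaces $M_i=\sum_{k\le i}\bC[Q]\,U_k$ exhaust the span of all words with $n$ nodes, and
\begin{equation}\label{eq:filtration}
Q^{c(U_i)+1}U_i\in M_{i-1}\qquad\text{for all }i,\text{ where }M_0=0.
\end{equation}
This proves the claim, because words that begin with $Q$ are null.

For $n=0$, the list consists of the empty word. Given the list for $n$, take
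\[
VU_1,\ VQU_1,\ VU_2,\ VQU_2,\ \dots,\qquad\text{omitting $VQU_i$ if $c(U_i)=0$.}
\]
These are the standard words with $n+1$ nodes, since a new first node is either a defect or is linked to the leftmost former defect. The spaces $M_i^+=\bC[Q]\,VM_i$ exhaust the span of the words with $n+1$ nodes. Write $U=U_i$ and $c=c(U)$. The first identity in~\eqref{eq:commute} shows that
\[
M_i^+=M_{i-1}^++\bC[Q]\,VU+\bC[Q]\,VQU .
\]
By~\eqref{eq:filtration}, we have $VQ^kU\in M_{i-1}^+$ for $k>c$. So the second identity with $k=c+2$ and the first with $k=c+1$ give
\[
Q^{c+2}\,VU\in M_{i-1}^+,\qquad [c+1]\,Q^{c}\,VQU\in M_{i-1}^++\bC[Q]\,VU .
\]
Since $[c+1]\ne0$, this is~\eqref{eq:filtration} for the words $VU$ and $VQU$, whose charges are $c+1$ and $c-1$. When $c=0$, it shows that the omitted word is redundant.
\end{proof}

\section{Coulomb gas integrals over vertical lines}\label{sec:integrals}

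Let $x_1<\dots<x_p$, and let $W$ be a word~\eqref{eq:word} whose letters have charges $\sigma_1,\dots,\sigma_{p+\ell}$. Attach a variable $z_\nu$ to the $\nu$-th letter, namely $x_i$ to $V_{s_i}$ and $w_r$ to the $r$-th $Q$. Define
\[
f_W=\prod_{\mu<\nu}(z_\nu-z_\mu)^{t\sigma_\mu\sigma_\nu/2},\qquad
\vev W(x_1,\dots,x_p)=\int f_W\,\prod_{r=1}^\ell\frac{\ud w_r}{2\pi\ii}.
\]
Each $w_r$ runs upwards along a vertical line, the lines are placed so that $\re z_1<\re z_2<\dots<\re z_{p+\ell}$, and the powers are principal. We extend $\vev\cdot$ linearly to $\Words_\varsigma^{(s)}$.

On the lines, we have
\begin{equation}\label{eq:elementary}
|w_r-w_{r'}|\le(1+|w_r|)(1+|w_{r'}|),\qquad |w_r-x_i|\ge C^{-1}(1+|w_r|).
\end{equation}
Since $n-2(\ell-1)=s+2$, it follows that
\begin{equation}\label{eq:bound}
|f_W|\le C\prod_{r}(1+|w_r|)^{-t'(s+2)},
\end{equation}
locally uniformly in $x$ and $t$. As $t'(s+2)>1$, the integral converges absolutely. By Cauchy's theorem, it does not depend on the placement of the lines.

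Let $\mathcal A$ be the space of functions $Rf_W$, where $R$ is a polynomial in the $(z_\nu-z_\mu)^{-1}$. It is closed under differentiation. The lines keep a positive distance from each other and from the $x_i$, so each $g\in\mathcal A$ obeys~\eqref{eq:bound}. Hence $\int\partial_{w_r}g=0$, and we may differentiate under the integral sign. In particular, $\vev W$ is smooth in $x$, and it is holomorphic in $t$ together with its $x$-derivatives.

\subsection{Differential equations and covariance}

The Benoit \& Saint-Aubin operator at $x_j$ has order $d=s_j+1$ and is given by
\begin{align*}
\mathcal D^{(j)}&=\sum_{k=1}^d\ \sum_{\substack{n_1,\dots,n_k\ge1\\ n_1+\dots+n_k=d}}
\frac{(-t)^{d-k}\,(d-1)!^2}{\prod_{l=1}^{k-1}(n_1+\dots+n_l)(n_{l+1}+\dots+n_k)}\;\mathcal L_{-n_1}\cdots\mathcal L_{-n_k},\\
\mathcal L_{-k}&=-\sum_{i\ne j}\Big((x_i-x_j)^{1-k}\,\partial_{x_i}+(1-k)\,h(s_i)\,(x_i-x_j)^{-k}\Big).
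\end{align*}

\begin{lem}\label{lem:pde}
We have $\mathcal D^{(j)}\vev W=0$ for all $j$.
\end{lem}
\begin{proof}
In this proof, $\mu$ and $\nu$ run over all letters except that of $x_j$. Put $y_\nu=z_\nu-x_j$ and
\[
L_{-k}=-\sum_\nu\big(y_\nu^{1-k}\,\partial_{z_\nu}+(1-k)\,h(\sigma_\nu)\,y_\nu^{-k}\big),\qquad k\geq1 .
\]
These operators preserve $\mathcal A$. Because $h(-2)=1$, the terms belonging to the letters $Q$ are total derivatives, so $\mathcal L_{-k}\int g=\int L_{-k}\,g$ for $g\in\mathcal A$. It thus suffices to show that $Df_W=0$, where $D$ is $\mathcal D^{(j)}$ with $L$ in place of $\mathcal L$.

Consider the formal power series
\[
G=\sum_{k\ge0}G_k\,\zeta^k=f_W\prod_\nu(1-\zeta/y_\nu)^{-\sigma_\nu/2},\qquad \rho_\nu=\frac{\zeta}{y_\nu-\zeta},
\]
and let $\theta=\zeta\partial_\zeta$. From $\theta G=\frac12\sum_\nu\sigma_\nu\rho_\nu\,G$ and $\theta\rho_\nu=\rho_\nu+\rho_\nu^2$, we get
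\begin{equation}\label{eq:theta}
\frac{\theta(\theta-d)G}{G}=\frac14\Big(\sum_\nu\sigma_\nu\rho_\nu\Big)^2+\frac12\sum_\nu\sigma_\nu\rho_\nu^2-\frac{s_j}2\sum_\nu\sigma_\nu\rho_\nu .
\end{equation}
On the other hand, the operator $T=\sum_{k\ge1}\zeta^kL_{-k}$ equals $\sum_\nu\big(h(\sigma_\nu)\rho_\nu^2-\rho_\nu y_\nu\partial_{z_\nu}\big)$, and
\[
\frac{y_\nu\partial_{z_\nu}G}{G}=\frac{\sigma_\nu}2\Big(ts_j-\rho_\nu+t\sum_{\mu\ne\nu}\frac{\sigma_\mu y_\nu}{y_\nu-y_\mu}\Big),
\qquad \frac{\rho_\nu y_\nu-\rho_\mu y_\mu}{y_\nu-y_\mu}=-\rho_\mu\rho_\nu .
\]
Therefore
\[
\frac{TG}G=\frac t2\sum_{\mu<\nu}\sigma_\mu\sigma_\nu\rho_\mu\rho_\nu+\sum_\nu\Big(h(\sigma_\nu)+\frac{\sigma_\nu}2\Big)\rho_\nu^2-\frac{ts_j}2\sum_\nu\sigma_\nu\rho_\nu ,
\]
which is $t$ times~\eqref{eq:theta}. Comparing coefficients gives
\[
-t\,k(d-k)\,G_k=\sum_{i=1}^kL_{-i}\,G_{k-i},\qquad G_0=f_W .
\]
For $k=d$, the left side vanishes. On the right side, eliminate $G_{d-1},\dots,G_1$ using the equations for $k<d$. The result is $0=(-t)^{1-d}(d-1)!^{-2}\,Df_W$.
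\end{proof}

\begin{lem}\label{lem:cov}
The function $F=\vev W$ is translation invariant and homogeneous of degree $h(s)-\sum_ih(s_i)$. If $s=0$, then
\begin{equation}\label{eq:mobius}
F(x_1,\dots,x_p)=\prod_i\phi'(x_i)^{h(s_i)}\;F(\phi(x_1),\dots,\phi(x_p))
\end{equation}
for every M\"obius map $\phi$ of the upper half-plane with $\phi(x_1)<\dots<\phi(x_p)$.
\end{lem}
\begin{proof}
Translations and dilations preserve vertical lines, and the degree is $\ell+\frac t2\sum_{\mu<\nu}\sigma_\mu\sigma_\nu$. By~\eqref{eq:h}, this is the stated number.

Now let $s=0$. Put $A=\sum_\nu\sigma_\nu z_\nu$ and $g_r=\prod_{z_\nu\ne w_r}(w_r-z_\nu)^{\sigma_\nu}$. The rational function
\[
\prod_\nu(\zeta-z_\nu)^{\sigma_\nu}=1-A/\zeta+O(\zeta^{-2})\qquad(\zeta\to\infty)
\]
has double poles at the $w_r$ and no other poles, so summing its residues gives $\sum_r\partial_{w_r}g_r=-A$. Also $\partial_{w_r}\log f_W=-t\,\partial_{w_r}\log g_r$, so that $\partial_{w_r}(g_rf_W)=(1-t)f_W\,\partial_{w_r}g_r$. Differentiating $f_W$ and using $\sum_\nu\sigma_\nu=0$, we obtain
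\[
\sum_\nu\big(z_\nu^2\,\partial_{z_\nu}+2h(\sigma_\nu)z_\nu\big)f_W=(t-1)Af_W=\sum_r\partial_{w_r}(g_rf_W).
\]
On the left, the letters $Q$ contribute $\partial_{w_r}(w_r^2f_W)$. For large $t'$, all these total derivatives integrate to zero by~\eqref{eq:bound}, since $g_r$ does not depend on $t$ and grows at most polynomially on the lines. So $\sum_i(x_i^2\partial_{x_i}+2h(s_i)x_i)F=0$ for large $t'$, and then for all $t$ by analyticity.

After a translation, we may assume that $x_1=0$. Integrating the last equation gives~\eqref{eq:mobius} along the flow $x\mapsto x/(1-\lambda x)$, for all $\lambda$ with $\lambda x_p<1$. The pole of $\phi$ lies outside $[x_1,x_p]$, so $\phi$ is such a map followed by an affine one.
\end{proof}

\subsection{Linear relations}

\begin{lem}\label{lem:null}
If $P$ is null, then $\vev P=0$.
\end{lem}
\begin{proof}
If $W$ begins or ends with $Q$, then $f_W$ is holomorphic in the corresponding variable $w$ on a half-plane, and it is $O(|w|^{-2t'})$ there. Closing the contour gives $\vev W=0$.

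For the last element in~\eqref{eq:null}, we may assume by analyticity that $t\in(1/2,1)$. Let $x$ be the variable of the displayed $V$. In each of the three words, move the two displayed lines onto $x+\ii\bR$, so that their variables become $x+\ii y$ and $x+\ii y'$, in the order of the letters. Dominated convergence applies, because the bound~\eqref{eq:bound} only acquires the factor $(1+1/|y|)^t(1+1/|y'|)^t$.

Let $\epsilon,\epsilon',\eta$ be the signs of $y$, $y'$, $y'-y$. The three integrands now differ only by phases. Their combination is a function symmetric in $y$ and $y'$, multiplied by
\[
q^{\eta}\Big(q^{(\epsilon+\epsilon')/2}-[2]\,q^{(\epsilon-\epsilon')/2}+q^{-(\epsilon+\epsilon')/2}\Big).
\]
This factor is zero if $\epsilon=\epsilon'$. Otherwise $\eta=\epsilon'=-\epsilon$, and it equals $q^\eta-q^{-\eta}$. It is thus antisymmetric in $y$ and $y'$, and the integral vanishes.
\end{proof}

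\subsection{Limits when two points collide}

We use Selberg's integral in its Cauchy form~\cite[Equation~(1.19)]{FW08}: if $\re\gamma>0$ and $\re(\alpha+\beta-2(m-1)\gamma)>1$, then
\begin{multline}\label{eq:selberg}
\int_{\bR^m}\prod_{r<r'}|y_r-y_{r'}|^{2\gamma}\prod_{r=1}^m\frac{\ud y_r}{2\pi(1+\ii y_r)^\alpha(1-\ii y_r)^\beta}\\
=2^{m(m-1)\gamma-m(\alpha+\beta-1)}\prod_{k=0}^{m-1}\frac{\Gamma(\alpha+\beta-1-(m+k-1)\gamma)\,\Gamma(1+(k+1)\gamma)}{\Gamma(\alpha-k\gamma)\,\Gamma(\beta-k\gamma)\,\Gamma(1+\gamma)} .
\end{multline}
For $a=s_j$, $b=s_{j+1}$, and $0\le m\le\min(a,b)$, put $\Delta_m=h(a+b-2m)-h(a)-h(b)$ and
\[
S_m=\frac1{m!}\prod_{u=1}^m\frac{\Gamma\big(t(a+b+2-m-u)-1\big)\,\Gamma(1+tu)}{\Gamma\big(t(a+1-u)\big)\,\Gamma\big(t(b+1-u)\big)\,\Gamma(1+t)} .
\]
All arguments of $\Gamma$ have positive real part, so $S_m$ is holomorphic in $t$ and never zero. We write $\eps=x_{j+1}-x_j$ and $\hat x=(x_1,\dots,x_{j-1},\xi,x_{j+2},\dots,x_p)$, where $\xi\in(x_{j-1},x_{j+2})$, with $x_0=-\infty$ and $x_{p+1}=\infty$.

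\begin{lem}\label{lem:collide}
Let $W=XV_aQ^mV_bY$, where the displayed $V_a,V_b$ carry $x_j,x_{j+1}$ and $m\le\min(a,b)$. Put $c=a+b-2m$ and $\hat W=XV_cY$. Then, locally uniformly in $t$,
\[
\lim_{x_j,x_{j+1}\to\xi}\eps^{-\Delta_m}\vev W(x)=[m]!\,S_m\,\vev{\hat W}(\hat x).
\]
\end{lem}
\begin{proof}
Call the letters of $U=V_aQ^mV_b$ inner and the others outer. Fix the outer lines as in $\vev{\hat W}(\hat x)$. On the inner lines, substitute $w_r=x_j+\eps v_r$, where the $v_r$ run over fixed lines in the strip $0<\re v<1$. The factors of $f_W$ between two inner letters, together with the Jacobian, give $\eps^{\Delta_m}f_U$, where $f_U$ is evaluated at the points $0,1$ and the variables $v_r$. The product $R$ of the other factors tends pointwise to $f_{\hat W}$.

The outer letters have total charge $s-c$. So~\eqref{eq:elementary} gives, uniformly for $x_j,x_{j+1}$ near $\xi$,
\[
|f_U|\le C\prod_{\text{inner}}(1+|v_r|)^{-t'(c+2)},\qquad
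|R|\le C\prod_{\text{outer}}(1+|w_r|)^{-t'(s+2)}\prod_{\text{inner}}(1+|w_r|)^{t'(c-s)} .
\]
As $c,s\ge0$, we have $(1+|w_r|)^{t'(c-s)}\le C(1+|v_r|)^{t'c}$ for the inner variables. Thus $f_UR$ decays with exponent at least $2t'>1$ in every variable. By dominated convergence, the limit is $\vev U(0,1)\,\vev{\hat W}(\hat x)$, locally uniformly in $t$.

To compute $\vev U(0,1)$, move all $m$ lines to $v_r=(1+\ii y_r)/2$, again by dominated convergence. If the order of $y_1,\dots,y_m$ is a permutation with $I$ inversions, then $\prod_{r<r'}(v_{r'}-v_r)^{2t}$ equals $q^{\binom m2-2I}\prod_{r<r'}|v_{r'}-v_r|^{2t}$. These powers of $q$ sum to $[m]!$ over all permutations. Symmetrizing the integrand and applying~\eqref{eq:selberg} with $(\alpha,\beta,\gamma)=(ta,tb,t)$, we find that the powers of $2$ cancel and $\vev U(0,1)=[m]!\,S_m$.
\end{proof}

\section{Solutions with prescribed asymptotics}\label{sec:solutions}

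For generic $t$, define $Z_\omega=\vev{P_\omega}$, with $P_\omega$ from Proposition~\ref{prop:triangular}.

\begin{prop}\label{prop:expansion}
For generic $t$ and every $W\in\Words_\varsigma^{(s)}$, we have $\vev W=\sum_{\omega\in\LP_\varsigma^{(s)}}\Phi_\omega(W)\,Z_\omega$.
\end{prop}
\begin{proof}
All weights of $P=W-\sum_\omega\Phi_\omega(W)P_\omega$ vanish. The same holds for its opening $\widetilde P$. Indeed, a pattern in $\LP^{(s)}_{(1,\dots,1)}$ either belongs to $\LP_\varsigma^{(s)}$ or has a link inside a block of $\varsigma$. In the second case, no opened word has a $Q$ under that link, and Lemma~\ref{lem:support} applies. So $\widetilde P$ is null by Proposition~\ref{prop:unique}, and $\vev{\widetilde P}=0$ by Lemma~\ref{lem:null}. Merging the points of each block one at a time, by Lemma~\ref{lem:collide} with $m=0$, gives $\vev P=0$.
\end{proof}

\subsection{The main theorem}

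To match~\cite{Pel20}, we put
\[
\BF_\omega=\frac{[2]^s}{(q-q^{-1})^s\,[s+1]!}\;(-2\pi\cot\pi t)^\ell\;Z_\omega
\]
for a pattern with $\ell$ links and $s$ defects. With $a=s_j$ and $b=s_{j+1}$, the constants of~\cite{Pel20} are
\begin{align*}
B_m&=\frac1{m!}\prod_{u=1}^m\frac{\Gamma\big(1-t(a+1-u)\big)\,\Gamma\big(1-t(b+1-u)\big)\,\Gamma(1+tu)}{\Gamma(1+t)\,\Gamma\big(2-t(a+b+2-m-u)\big)},\\
\mathcal C_m&=\prod_{u=1}^m\frac{[a+b+2-m-u]}{[2]\,[a+1-u]\,[b+1-u]} .
\end{align*}
They are finite and non-zero for generic $t$.

\begin{thm}\label{thm:main}
Let $\kappa\in(0,8)\setminus\bQ$, $t=4/\kappa$, and $\omega\in\LP_\varsigma^{(s)}$. The smooth function $\BF_\omega$ on $\{x_1<\dots<x_p\}$ has the following properties.
\begin{enumerate}
\item It satisfies $\mathcal D^{(j)}\BF_\omega=0$ for $1\le j\le p$.
\item It is translation invariant and homogeneous of degree $h(s)-\sum_ih(s_i)$.
\item If $s=0$, it has the M\"obius covariance~\eqref{eq:mobius}.
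\item For $1\le j<p$, $0\le m\le\min(s_j,s_{j+1})$, and $\xi\in(x_{j-1},x_{j+2})$,
\[
\lim_{x_j,x_{j+1}\to\xi}\frac{\BF_\omega(x)}{(x_{j+1}-x_j)^{\Delta_m}}=
\begin{cases}0&\text{if }\ell_{j,j+1}(\omega)<m,\\
(B_m/\mathcal C_m)\,\BF_{\hat\omega}(\hat x)&\text{if }\ell_{j,j+1}(\omega)=m .\end{cases}
\]
\end{enumerate}
\end{thm}
\begin{proof}
Properties (1)--(3) follow from Lemmas~\ref{lem:pde} and~\ref{lem:cov}. For (4), we show for all generic $t$ that
\begin{equation}\label{eq:asy}
\lim_{x_j,x_{j+1}\to\xi}\eps^{-\Delta_m}Z_\omega(x)=
\begin{cases}0&\text{if }\ell_{j,j+1}(\omega)<m,\\
S_m\,Z_{\hat\omega}(\hat x)&\text{if }\ell_{j,j+1}(\omega)=m ,\end{cases}
\end{equation}
by induction on $m$. The first case follows from the statement for $m-1$, because~\eqref{eq:h} gives $\re(\Delta_{m-1}-\Delta_m)\geq2t'-1>0$.

In the second case, let $P$ be obtained from $P_{\hat\omega}$ by replacing the letter of the merged block by $V_aQ^mV_b$ in every word. Proposition~\ref{prop:expansion}, Lemma~\ref{lem:remove}, and the injectivity of $\omega\mapsto\hat\omega$ give
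\[
\vev P=[m]!\,Z_\omega+\sum_{\tau:\ \ell_{j,j+1}(\tau)<m}\Phi_\tau(P)\,Z_\tau .
\]
Multiply by $\eps^{-\Delta_m}$. The sum tends to zero by the first case, and the left side tends to $[m]!\,S_m\,Z_{\hat\omega}(\hat x)$ by Lemma~\ref{lem:collide}. This proves~\eqref{eq:asy}.

Finally, the reflection formula reads
\[
\Gamma(tk)\,\Gamma(1-tk)=-\Gamma(tk-1)\,\Gamma(2-tk)=\frac{\pi}{[k]\sin\pi t},
\]
and $[2]=2\cos\pi t$. Hence $B_m/\mathcal C_m=(-2\pi\cot\pi t)^mS_m$. Since $\hat\omega$ has $\ell-m$ links and $s$ defects, \eqref{eq:asy} is property~(4).
\end{proof}

\begin{cor}\label{cor:indep}
The functions $Z_\omega$, $\omega\in\LP_\varsigma^{(s)}$, are linearly independent, and so are the $\BF_\omega$.
\end{cor}
\begin{proof}
We use induction on $p$. For $p=1$, there is at most one pattern, and its function is $Z_\omega=1$. Suppose that $\sum_\omega c_\omega Z_\omega=0$ is a non-trivial relation, and let $m$ be the largest value of $\ell_{1,2}(\omega)$ with $c_\omega\ne0$. Then~\eqref{eq:asy} gives $\sum_{\ell_{1,2}(\omega)=m}c_\omega Z_{\hat\omega}=0$, a non-trivial relation for $p-1$ points.
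\end{proof}

\begin{rem}
Although we do not need this, the $\BF_\omega$ are the same functions as in~\cite{Pel20}. The two families agree on patterns without links, by the explicit formula in~\cite[Lemma~5.2]{Pel20}. For $\varsigma=(1,\dots,1)$, the functions with properties (1) and (2) form a space of dimension $\binom n\ell-\binom n{\ell-1}=\#\LP_\varsigma^{(s)}$, by~\cite[Theorem~1.3]{CHW26}. So the difference of the two functions attached to $\omega$ is a combination $\sum_\tau c_\tau Z_\tau$. By induction on $\ell$, all its limits with $m=1$ vanish. By Corollary~\ref{cor:indep}, this forces $c_\tau=0$ whenever $\tau$ links two neighbors, which every $\tau$ does if $\ell\geq1$. The functions of higher valence are then determined by property (4) with $m=0$.
\end{rem}

\subsection{Rational values of $\kappa$}

The constants $B_m/\mathcal C_m$ can vanish or diverge at rational $\kappa$, whereas $S_m>0$ for all $\kappa\in(0,8)$. So we state the extension for $Z_\omega$.

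\begin{prop}\label{prop:rational}
The functions $Z_\omega$ extend holomorphically to $\re t>1/2$. For every $\kappa\in(0,8)$, they satisfy \textup{(1)--(3)} of Theorem~\ref{thm:main} and~\eqref{eq:asy}, and they are linearly independent.
\end{prop}
\begin{proof}
If all valences equal one, the matrix of Proposition~\ref{prop:triangular} is unitriangular over $\bZ[q,q^{-1}]$, so $Z_\omega$ is holomorphic on the whole half-plane.

Let $\mathbb D$ be a closed disc in the half-plane with rational center and irrational radius, so that $\partial\mathbb D$ consists of generic points. The coefficients in the proof of~\eqref{eq:asy} are continuous on $\partial\mathbb D$, and Lemma~\ref{lem:collide} holds uniformly there. Hence the limits~\eqref{eq:asy} are uniform on $\partial\mathbb D$. If $Z_\omega$ is holomorphic on the half-plane, they are uniform on $\mathbb D$ by the maximum principle. Then $Z_{\hat\omega}$ extends holomorphically to the interior of $\mathbb D$, and~\eqref{eq:asy} holds at its center. Every pattern arises from one with valences one by merging blocks with $m=0$, so this applies to all $\omega$.

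By Cauchy's formula on $\partial\mathbb D$, the extension is smooth in $x$, with derivatives holomorphic in $t$. So (1)--(3) hold by continuity. The proof of Corollary~\ref{cor:indep} uses only~\eqref{eq:asy} and $S_m\neq0$.
\end{proof}

\end{document}
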